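# A short proof that every large integer is the number of prime factors of a Carmichael number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen and Wright proved that for every sufficiently large $R$ there is a Carmichael number with exactly $R$ prime factors. We give a short proof from three classical results. The idea is to find an integer $N$ and two large families of primes $p$ with $p-1\mid N$, such that the multiplicative orders modulo $N$ in one family are coprime to those in the other.

## 1. Introduction

A Carmichael number is a composite $n$ such that $a^n\equiv a\pmod n$ for all integers $a$. By Korselt's criterion, a squarefree composite $n$ is a Carmichael number if $p-1\mid n-1$ for every prime $p\mid n$.

**Theorem** (Larsen and Wright [10]). *For every sufficiently large integer $R$ there is a Carmichael number with exactly $R$ prime factors.*

### Previous results

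Alford, Granville and Pomerance [1] proved that there are infinitely many Carmichael numbers. Chernick's construction [4] gives every $R\ge3$ under the prime $k$-tuples conjecture. Wright [13] obtained infinitely many Carmichael numbers with a prime number of prime factors under a conjecture of Heath-Brown. Computations give every $R$ with $3\le R\le 19\,565\,220$ [2], and the upper limit was recently raised to $340\,210\,163$ [7].

To my knowledge, the only previous unconditional proof of the Theorem is the one in [10]. It imports the first seven sections of Larsen's paper [9], summarized in a proposition with 25 parts, together with further lemmas from that paper. This machinery uses a lower bound sieve, a variant of the Bombieri–Vinogradov theorem, and a large sieve for characters of fixed order that rests on power reciprocity. Odd values of $R$ need a separate construction.

### What is new

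The contribution of this paper is a simpler proof. It needs none of that machinery, it treats odd and even $R$ together, and it uses no result on shifted primes without large prime factors. Apart from elementary prime number estimates, its only inputs are the three facts in Section 2. The earlier proof also relies on versions of all three.

Following Erdős [5] and [1], we take many primes $p$ with $p-1\mid N$ and look for $R$ of them whose product is $1$ modulo $N$. The obstacle is that a character modulo $N$ might take the same value $\zeta\ne1$ on all these primes, which would force $\zeta^R=1$. Larsen and Wright deal with this through equidistribution theorems.

We remove the obstacle by construction. We arrange that many of the primes satisfy $p^e\equiv1\pmod N$ and many others satisfy $p^{e'}\equiv1\pmod N$, where $e$ and $e'$ are small and coprime. A common character value then satisfies $\zeta^e=\zeta^{e'}=1$, so $\zeta=1$.

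Lemma 1 produces many families of candidates, with pairwise coprime exponents. Lemma 2 finds an $N$ for which two of the families contain many primes. Lemma 3 selects exactly $R$ of those primes.

### Sources of the ideas

Lemma 1 extends a device of Wright [12], who controlled the orders of his primes by forcing them to be quadratic residues. He remarked that this can prescribe the number of prime factors modulo a fixed integer. The double counting in Lemma 1 goes back to Prachar [11].

Lemma 2 is a second moment argument of Romanoff's type, as in [6]. A second moment is used to find primes in two different blocks in [3].

In Lemma 3, the plan of fixing a residue modulo $h$ by characters and then adding blocks of size $h$ is taken from [10]. All three lemmas are proved in full.

## 2. Three classical facts

All implied constants are absolute. We write $(a,b)$ for the greatest common divisor, and $\pi(X;a,b)$ for the number of primes $p\le X$ with $p\equiv b\pmod a$.

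**Fact A** (primes in progressions). *There is a constant $C$ with the following property. For every large $T$ there is a set $E(T)$ of at most $C$ primes such that*
$$\pi(X;a,b)\ge\frac{X}{2\varphi(a)\log X}$$
*whenever $(a,b)=1$, $1\le a\le T$, $X\ge aT^2$, and $a$ has no prime factor in $E(T)$.*

This is [1, (0.3) and Theorem 2.1] with $B=1/3$ and $x=T^3$, combined with $\pi(X)\ge X/\log X$ for large $X$. The set $E(T)$ consists of one prime factor of each exceptional modulus.

**Fact B** (upper bound sieve). *Let $T$ be a large integer, and let $a,b,a',b'\in\{1,\dots,T\}$ with $ab'\ne a'b$. The number of integers $0\le u<T^2$ for which $au+b$ and $a'u+b'$ are both prime is*
$$\ll T^2\left(\frac{\log\log T}{\log T}\right)^2.$$

Indeed, put $\Delta=|aa'(ab'-a'b)|\le T^4$. Every such $u\ge T$ avoids two residue classes modulo each odd prime $\ell\le T$ not dividing $\Delta$. Brun's sieve [8, Theorem 2.2] therefore bounds the count by $O\big((\Delta/\varphi(\Delta))^2\,T^2/\log^2T\big)$, and $\Delta/\varphi(\Delta)\ll\log\log T$.

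**Fact C** (van Emde Boas and Kruyswijk; see [1, Theorem 1.1]). *In a finite abelian group $G$ of exponent $\lambda$, every sequence of at least $\lambda(1+\log|G|)$ elements has a nonempty subsequence with product $1$.*

From now on $R$ is sufficiently large, and
$$z=\lfloor\sqrt{\log R}\rfloor,\qquad s=z^3,\qquad y=z^{6z}.$$
Note that $y=R^{o(1)}$.

## 3. Many families with coprime exponents

**Lemma 1.** *There are pairwise coprime positive integers $e_1,\dots,e_s\le y$, pairwise coprime squarefree positive integers $L_1,\dots,L_s$ with no prime factor above $y^3$, and integers $c_i$ coprime to $L_i$, such that for each $i$ at least $R^3$ divisors $m>1$ of $L_i$ satisfy*
$$(1+c_iL_i/m)^{e_i}\equiv1\pmod m.\tag{1}$$

*Proof.* By Chebyshev's estimates, the interval $(z^3,z^5]$ contains more than $z^4$ primes outside $E(y)$. Let $r$ be one of them. Let each of $e_1,\dots,e_s$ be a product of $z$ of the others, with no prime used twice. Then $re_i\le z^{5z+5}\le y$.

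Let $L_i$ be the product of the primes $q\le y^3$ with $q\equiv i\pmod r$. Since $s<r$, the $L_i$ are pairwise coprime, and $(i,r)=1$.

Fix $i$, and choose $c_i$ uniformly at random among the units modulo $L_i$. Let $m\mid L_i$. Since $L_i/m$ is coprime to $m$, the residues of $1+c_iL_i/m$ modulo the primes $q\mid m$ are independent, and each is uniform on the $q-1$ classes other than $1$. Exactly $(e_i,q-1)-1$ of these classes are $e_i$-th roots of unity. So (1) holds with probability $\prod_{q\mid m}\rho_q$, where
$$\rho_q=\frac{(e_i,q-1)-1}{q-1}\in[0,1].$$

To estimate $\sum\rho_q$, use the identity $(e_i,q-1)=\sum_{d\mid(e_i,q-1)}\varphi(d)$, and then Fact A with $T=y$, $X=y^3$ and $a=rd$. This gives
$$
\sum_{q\mid L_i}\rho_q
\ \ge\ \frac1{y^3}\sum_{\substack{d\mid e_i\\ d>1}}\varphi(d)\,
\#\{q\le y^3\text{ prime}:\ r\mid q-i,\ d\mid q-1\}
\ \ge\ \frac{2^z-1}{6r\log y}\ \ge\ z^3.
$$
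Since $1+\rho\ge2^\rho$ on $[0,1]$, the expected number of divisors $m$ satisfying (1) is
$$\prod_{q\mid L_i}(1+\rho_q)\ \ge\ 2^{z^3}\ \ge\ R^3+1.$$
Some choice of $c_i$ gives at least this many divisors, and we discard $m=1$. ∎

## 4. Two of the families contain many primes

**Lemma 2.** *There are a positive integer $N$ with $\log N\ll y^3$, coprime positive integers $e,e'\le y$, and disjoint sets $P,P'$ of at least $R^2$ primes each, such that $p-1$ is a proper divisor of $N$ for every $p\in P\cup P'$, and*
$$p^{e}\equiv1\pmod N\quad(p\in P),\qquad p^{e'}\equiv1\pmod N\quad(p\in P').$$

*Proof.* Take $e_i,L_i,c_i$ from Lemma 1. Let $M_i$ be a set of exactly $R^3$ divisors $m>1$ of $L_i$ satisfying (1). The sets $M_i$ are disjoint because the $L_i$ are pairwise coprime. Put $T=(L_1\cdots L_s)^2$. Then $T\ge R$, and Chebyshev's estimate gives
$$\log T\ll y^3=R^{o(1)},\qquad \log\log T\ll z\log z.$$

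Let $I$ be the set of $i$ for which $L_i$ has no prime factor in $E(T)$. Then $|I|\ge s-C$. Put $Q=\prod_{i\in I}L_i^2$. By the Chinese remainder theorem, choose $0<N_0<Q$ with
$$N_0\equiv c_iL_i\pmod{L_i^2}\qquad(i\in I).$$
Let $u$ be uniformly random in $\{0,\dots,T^2-1\}$, and set
$$N=Qu+N_0,\qquad p_m=1+N/m\quad(m\in M_i,\ i\in I).$$
Then $0<N<T^3$, so $\log N\ll y^3$.

*The orders.* Let $m\in M_i$ with $i\in I$. We have $N/m\equiv c_iL_i/m\pmod m$. Hence $N/m$ is coprime to $m$, and $p_m^{e_i}\equiv1\pmod m$ by (1). Also $p_m\equiv1\pmod{N/m}$. So, for every $u$,
$$p_m^{e_i}\equiv1\pmod N.\tag{2}$$

*The primes.* Write $p_m=a_mu+b_m$, where $a_m=Q/m$ and $b_m=1+N_0/m$. Then $1\le b_m\le a_m\le T$. Every prime factor of $a_m$ divides $N_0$, while $b_m$ is coprime to $N_0$ by (2) with $u=0$. Thus $(a_m,b_m)=1$. Fact A with $X=a_mT^2$ gives
$$\Pr(p_m\text{ is prime})=\frac{\pi(a_mT^2;a_m,b_m)}{T^2}\ge\frac1{6\log T}.$$
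For $m\ne m'$ we have $a_mb_{m'}-a_{m'}b_m=a_m-a_{m'}\ne0$. So Fact B gives
$$\Pr(p_m\text{ and }p_{m'}\text{ are prime})\ll\left(\frac{z\log z}{\log T}\right)^2.$$

For $i\in I$, let $Z_i$ be the number of $m\in M_i$ with $p_m$ prime, and let $\mu_i=\mathbb E Z_i$. The last two estimates give
$$\mu_i\ge\frac{R^3}{6\log T}\ge2R^2,\qquad
\mathbb E Z_i^2\ll\mu_i+R^6\left(\frac{z\log z}{\log T}\right)^2\ll\mu_i^2(z\log z)^2.$$
Outcomes with $Z_i<R^2$ contribute at most $\mu_i/2$ to the mean. By the Cauchy–Schwarz inequality,
$$\Pr(Z_i\ge R^2)\ge\frac{(\mu_i/2)^2}{\mathbb E Z_i^2}\gg\frac1{(z\log z)^2}.$$

Since $|I|\ge z^3-C$, these probabilities sum to more than $1$. Hence there are a value of $u$ and distinct $i,j\in I$ with $Z_i\ge R^2$ and $Z_j\ge R^2$. Fix this $u$. Let $P$ and $P'$ consist of the primes $p_m$ with $m\in M_i$ and $m\in M_j$ respectively. By (2), the lemma holds with $e=e_i$ and $e'=e_j$. ∎

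## 5. Selecting exactly $R$ elements

**Lemma 3.** *Let $P,P'$ be disjoint subsets of a finite abelian group $G$, each with at least $R^2$ elements. Let $e,e'$ be coprime positive integers with $g^e=1$ for all $g\in P$ and $g^{e'}=1$ for all $g\in P'$. Suppose that*
$$ee'(1+\log|G|)\le D:=\lfloor R^{1/6}\rfloor.$$
*Then some $R$-element subset of $P\cup P'$ has product $1$.*

*Proof.* We may assume that $P\cup P'$ generates $G$, so that the exponent of $G$ divides $ee'$. Call a subset of $G$ *null* if its product is $1$. The empty set is null. Repeated use of Fact C shows the following.

> $(\ast)$ Every subset of $G$ is a disjoint union of null blocks, each of size between $1$ and $D$, and a remainder of size less than $D$.

Let $W$ consist of $\lfloor R/2\rfloor$ elements of $P$ and $\lfloor R/2\rfloor$ elements of $P'$. Apply $(\ast)$ to $(P\cup P')\setminus W$, which has at least $2R^2-R\ge DR+D$ elements. For some $h\le D$, the blocks of size $h$ cover at least $R$ elements.

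It now suffices to find a null set $S\subseteq W$ with $|S|\equiv R\pmod h$. Indeed $|S|\le R$, so we can add $(R-|S|)/h$ of these blocks to $S$.

Consider the polynomial
$$F(t)=\sum_{\substack{S\subseteq W\\ S\text{ null}}}t^{|S|}
=\frac1{|G|}\sum_{\chi\in\widehat G}\ \prod_{g\in W}\bigl(1+t\chi(g)\bigr),$$
where the second expression comes from orthogonality of characters. The number of sets $S$ of the required kind is $h^{-1}\sum_{\zeta^h=1}\zeta^{-R}F(\zeta)$. This is nonzero provided that
$$|F(\zeta)|<F(1)/h\qquad\text{whenever }\zeta^h=1,\ \zeta\ne1.\tag{3}$$

By $(\ast)$, every subset of $W$ is the union of a null set and a set of size less than $D$. There are at most $R^D$ subsets of $W$ of size less than $D$. Hence
$$F(1)\ge2^{|W|}R^{-D}.$$

Now let $\zeta^h=1$ and $\zeta\neq1$. Since $(e,e')=1$, at least one of $\zeta^e$ and $\zeta^{e'}$ differs from $1$. By symmetry, suppose $\zeta^e\ne1$. For every character $\chi$ and every $g\in P$ we have $(\zeta\chi(g))^e=\zeta^e\ne1$. So $\zeta\chi(g)$ is a root of unity other than $1$, of order at most $he\le D^2$. Therefore
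$$|1+\zeta\chi(g)|\le2\cos(\pi/D^2)\le2\exp(-D^{-4}).$$
Using this for $g\in W\cap P$, and the trivial bound $2$ for the other factors, we get
$$|F(\zeta)|\le2^{|W|}\exp\bigl(-\lfloor R/2\rfloor D^{-4}\bigr)\le2^{|W|}\exp\bigl(-R^{1/3}/3\bigr).$$
For large $R$ we have $\log(hR^D)\le(R^{1/6}+1)\log R<R^{1/3}/3$, and (3) follows. ∎

## 6. Proof of the Theorem

Take $N,e,e',P,P'$ from Lemma 2. The primes in $P\cup P'$ are coprime to $N$ and at most $N$, so they represent distinct elements of $G=(\mathbb Z/N\mathbb Z)^\times$. Moreover,
$$ee'(1+\log|G|)\ll y^5=R^{o(1)}.$$
So Lemma 3 gives $R$ distinct primes in $P\cup P'$ whose product $n$ satisfies $n\equiv1\pmod N$. Each of these primes satisfies $p-1\mid N\mid n-1$. By Korselt's criterion, $n$ is a Carmichael number with exactly $R$ prime factors. ∎

## References

1. W. R. Alford, A. Granville and C. Pomerance, *There are infinitely many Carmichael numbers*, Ann. of Math. 139 (1994), 703–722.
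2. W. R. Alford, J. Grantham, S. Hayman and A. Shallue, *Constructing Carmichael numbers through improved subset-product algorithms*, Math. Comp. 83 (2014), 899–915.
3. W. D. Banks, T. Freiberg and J. Maynard, *On limit points of the sequence of normalized prime gaps*, Proc. London Math. Soc. 113 (2016), 515–539.
4. J. Chernick, *On Fermat's simple theorem*, Bull. Amer. Math. Soc. 45 (1939), 269–274.
5. P. Erdős, *On pseudoprimes and Carmichael numbers*, Publ. Math. Debrecen 4 (1956), 201–206.
6. P. Erdős and A. M. Odlyzko, *On the density of odd integers of the form $(p-1)2^{-n}$ and related questions*, J. Number Theory 11 (1979), 257–263.
7. J. Grantham, A. Shallue and J. Webster, *Constructing large Euler pseudoprimes through Carmichael products*, arXiv:2611.33446.
8. H. Halberstam and H.-E. Richert, *Sieve Methods*, Academic Press, 1974.
9. D. Larsen, *Carmichael numbers in all possible arithmetic progressions*, arXiv:2504.09056.
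10. D. Larsen and T. Wright, *Carmichael numbers with a specified number of prime factors*, arXiv:2510.16632.
11. K. Prachar, *Über die Anzahl der Teiler einer natürlichen Zahl, welche die Form $p-1$ haben*, Monatsh. Math. 59 (1955), 91–97.
12. T. Wright, *Infinitely many Carmichael numbers in arithmetic progressions*, Bull. London Math. Soc. 45 (2013), 943–952.
13. T. Wright, *Carmichael numbers with a prime number of prime factors*, Integers 24 (2024), #A97.
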